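\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[End effects in slender body theory]{End effects in slender body theory and the speed of a blunt phoretic rod}
\author{Claude}
\date{Autonomous unpublished manuscript}
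\maketitle

\begin{abstract}
We study Stokes flow near the ends of a thin fiber, where the usual expansion of slender body theory breaks down. For a curved fiber of radius $\eps$ with a blunt end of arbitrary shape, we show that the force density at distance $s$ from the end exceeds the resistive force theory value by the factor $(\log(1/\eps)/\log(s/\eps))^{1/2}$, with an error bound valid along the whole fiber. This proves the square-root-log law recently predicted by Peng and Schnitzer, together with its analogue for Maxwell's conducting cylinder. The law is one case of a general formula which also covers tapered ends and junctions. We identify the limiting flow at an end and show that its mean square shear stress on a convex cap does not depend on the shape of the cap. Finally, we solve the problem of the swimming speed of a blunt phoretic rod with prescribed solute flux and uniform mobility. The expected term of order $\eps\log(1/\eps)$ cancels, and the leading term has order $\eps\sqrt{\log(1/\eps)}$, with a coefficient determined by the two ends alone.
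\end{abstract}

\tableofcontents

\section{Introduction}
Slender body theory replaces a thin fiber in a viscous fluid by a line of point forces \cite{Bat,Cox,Joh,KR}. To leading order, a fiber of radius $\eps$ held in a flow $u_\infty$ feels a force per unit length proportional to $u_\infty/L$, where
\[ L=\log(1/\eps). \]
If the ends are spheroidal, the expansion in powers of $1/L$ may be used up to the tips. If the fiber is a cylinder with blunt caps, all terms of the expansion become comparable near the ends, which is where the stress is largest. The electrostatic form of this difficulty is the problem of the charge on a long conducting cylinder, which goes back to Maxwell \cite{Max,Jac}.

Peng and Schnitzer \cite{PS} recently resummed the most singular terms of the expansion for a straight body of revolution. They predicted that near a blunt end the charge or force density is larger by a factor of order $\sqrt L$, and they confirmed the electrostatic prediction numerically. Their derivation is formal. They also point to a question, raised by Yariv \cite{Yar}, which they leave open: what is the swimming speed of a blunt phoretic rod? In that problem the ends contribute at leading algebraic order, and the earlier slender body calculations, such as \cite{GLA,SY}, do not contain the end structure.

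In this paper we prove the square-root-log law, with error bounds, for the Stokes and Laplace equations. The fiber may be curved and the caps need no symmetry. We also show that the exponent $1/2$ is the first of a family: where $m$ fibers with radius proportional to $s^\alpha$ meet, it becomes $m/(2(1-\alpha))$. We then use these results to find the speed of a phoretic rod with prescribed flux and uniform mobility.

The proofs use neither the slender body integral equation nor a maximum principle. We follow a weighted mean of the flow over spherical shells as the shells shrink toward the end. At each scale the fiber is a perturbation of logarithmically small size, and the mean obeys a discrete differential equation whose errors are summable over the scales.

\subsection{Slender bodies with ends and junctions}\label{sec:setup}
Let $\Gamma\subset\R^3$ be a finite union of smooth simple arcs which meet only at their endpoints, with distinct outgoing tangents. We call the endpoints \emph{vertices}. Each arc has an arclength parameterization $X(s)$, a unit tangent $\tau$, and a radius profile $\rho(s)$ which is smooth and positive in its interior. Away from the vertices, the body $\Sigma_\eps$ is the union of the tubes
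\[ \{X(s)+y \,:\, y\perp\tau(s),\ |y|\le\eps\rho(s)\}. \]

Suppose that $m\ge1$ arcs leave a vertex, placed at the origin, in the directions $e_1,\dots,e_m$. Measuring $s$ from the vertex, we assume that $\rho_j(s)=s^\alpha a_j(s)$, where $0\le\alpha<1$ depends only on the vertex and $a_j$ is smooth and positive up to $s=0$. We set
\begin{equation}\label{params}
\nu=\frac{m}{2(1-\alpha)},\qquad \eta=\eps^{1/(1-\alpha)},\qquad T=\log(1/\eta).
\end{equation}
A blunt end has $(m,\alpha)=(1,0)$, and a spheroidal end has $(m,\alpha)=(1,\frac12)$.

The shape of the body at distance $O(\eta)$ from the vertex is described by a \emph{model set} $K$. This is the closure of any open set with locally Lipschitz boundary and connected complement which, outside some ball, coincides with
\[ \bigcup_{j=1}^m\{se_j+y \,:\, s>0,\ y\perp e_j,\ |y|\le a_j(0)s^\alpha\}. \]
Near the vertex we require $\Sigma_\eps=\Phi(\eta K)$, where the \emph{chart} $\Phi$ is smooth away from the origin and satisfies
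\begin{equation}\label{chart}
|\nabla^k(\Phi(x)-x)|\le c_k|x|^{2-k},\qquad k=0,1,2,\dots.
\end{equation}
Near the $j$th ray, $\Phi$ is the map $se_j+y\mapsto X_j(s)+a_j(s)a_j(0)^{-1}O_j(s)y$, where $O_j$ is a smooth rotation with $O_j(0)=I$ and $O_je_j=\tau_j$. These maps are glued to the identity by a partition of unity depending only on $x/|x|$. The arms of $\Phi(\eta K)$ are then exactly the tubes above.

We call a vector field \emph{admissible} if it is divergence free, and we write $\D(u,v)=\int\nabla u:\nabla v\,dx$. Given a body $\Sigma$ and an open set $D$, let $V(D)$ consist of the admissible fields in $H^1(D)$ which vanish on $\Sigma$, and let $V_0(D)=V(D)\cap H^1_0(D)$. A \emph{solution} in $D$ is a field $u\in V(D)$ with $\D(u,\varphi)=0$ for all $\varphi\in V_0(D)$. This is the weak form of
\[ -\Delta u+\nabla p=0,\quad \dive u=0\quad\text{in }D\setminus\Sigma,\qquad u=0\quad\text{on }\Sigma. \]
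A solution with $\Sigma=\emptyset$ is called \emph{free}. Balls $B_r$ are centered at the origin, and
\[ \av{v}_r=\bigg(\frac1{|B_r|}\int_{B_r}|v|^2\,dx\bigg)^{1/2}. \]

Fix a free solution $u_\infty$ in $\R^3$. The flow $u_\eps$ past $\Sigma_\eps$ is the solution for which $u_\eps-u_\infty\in L^6$ and $\nabla(u_\eps-u_\infty)\in L^2$, with pressure normalized by $p_\eps-p_\infty\to0$ at infinity. Rigid motions of the body are included, since they may be subtracted from $u_\infty$. Let $\sigma$ be the stress of $u_\eps$, let $n$ be the unit normal pointing into the fluid, and let $\mathcal J\,d\theta\,ds$ be the surface element. As in \cite{MOS1}, the force density is
\[ f(s)=\int_0^{2\pi}\sigma n\,\mathcal J\,d\theta . \]
Resistive force theory is the approximation
\begin{equation}\label{RFT}
f\approx L^{-1}\cR(\tau)u_\infty,\qquad \cR(\tau)=2\pi(2I-\tau\tau^{\rm T}).
\end{equation}

The rigorous results known to us do not describe $f$ near a blunt end. Mori, Ohm and Spirn \cite{MOS1,MOS2} justify nonlocal slender body theory when the force is prescribed; for open fibers they take spheroidal ends and a force which decays at the ends. H\"ofer, Prange and Sueur \cite{HPS} justify \eqref{RFT} for rigid filaments in an integrated sense. Maz'ya, Nazarov and Plamenevskii \cite{MNP} treat slender cones, which correspond to $\alpha=1$ and produce power singularities. For the discrete Laplacian, Lawler \cite[Section 2.4]{Law} finds a factor $\sqrt{\log n}$, up to constants, in the harmonic measure of the endpoint of a segment of length $n$ in $\mathbb Z^3$.

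\subsection{Main results}
Throughout, $\eps$ is sufficiently small, and constants may depend on the geometry and on $u_\infty$ but not on $\eps$. Our first result corrects \eqref{RFT} along the whole body.

\begin{theorem}[Force density]\label{thm:force}
There are constants $R_*$ and $C$ with the following property. Let $X(s)$ be a point of an arc at arclength $s\ge R_*\eta$ from the nearer endpoint, let $\alpha,\nu,\eta$ belong to that endpoint, and let $\Lambda=\log(s^{1-\alpha}/\eps)$. Then
\begin{equation}\label{forcelaw}
\bigg|f(s)-\frac1\Lambda\Big(\frac\Lambda L\Big)^{\nu}\cR(\tau(s))\,u_\infty(X(s))\bigg|\le\frac{C}{\Lambda^2}\Big(\frac\Lambda L\Big)^{\nu}.
\end{equation}
\end{theorem}

At a blunt end $\nu=1/2$, and the leading term is $\cR u_\infty/\sqrt{L\log(s/\eps)}$. This is the law predicted in \cite{PS}. Formula \eqref{forcelaw} reduces to \eqref{RFT} precisely when $\nu=1$, that is, at a spheroidal end or where two untapered fibers meet. At a junction of three or more fibers the force is depleted, and the exponent does not depend on the angles or on the relative radii.

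The flow on the scale $\eta$ is described by a problem on the model set.

\begin{theorem}[Model problem]\label{thm:model}
Let $K$ be a model set. There is a unique matrix field $U$ such that, for each $b\in\R^3$, the field $Ub$ is a solution in $\R^3$ for the body $K$ and
\begin{equation}\label{Ugrowth}
\av{Ub-(\log R)^\nu b}_R\le C|b|(\log R)^{\nu-1},\qquad R\ge2.
\end{equation}
Every solution in $\R^3$ with $\av{u}_R=O(R^{\beta})$ for some $\beta<1$ has the form $Ub$.
\end{theorem}

\begin{theorem}[Flow near a vertex]\label{thm:inner}
At each vertex there is a vector $b_\eps$ such that, for every fixed $R$,
\[ \norm{u_\eps(\Phi(\eta\,\cdot))-Ub_\eps}_{H^1(B_R)}\le C_R\,\eta^{1/4},\qquad |b_\eps-T^{-\nu}u_\infty(0)|\le CT^{-\nu-1}. \]
\end{theorem}

Thus the shape of the flow near a vertex is fixed up to an algebraically small error, and all logarithms enter through the vector $b_\eps$. The field $U$ is not explicit in general, but at a blunt end one quadratic functional of it is.

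\begin{theorem}[End identity]\label{thm:rellich}
Let $m=1$ and $\alpha=0$, and let $\p K$ be of class $C^{1,1}$. Then
\[ \int_{\p K}|\p_n(Ub)|^2\,(-n\cdot e_1)\,dS=b\cdot\cR(e_1)b . \]
\end{theorem}

If $K$ is convex, then $(-n\cdot e_1)\,dS$ is the area element of the projection of the cap onto a cross section. The mean square shear stress over this projection is therefore the same for all convex caps. In particular, where $u_\infty\ne0$, no choice of cap avoids stresses of order $\eps^{-1}L^{-1/2}$.

We turn to the phoretic rod. Let $e$ be the unit vector along the $z$ axis, and let $\Sigma_\eps$ be a straight rod of radius $\eps$ about the segment from $-e$ to $e$. Near $\pm e$ it coincides with $\pm e+\eps K_\pm$, where $K_\pm$ are axisymmetric model sets with $C^{1,1}$ boundary and one arm of radius $1$. The rod emits a solute with flux $j_\eps$, so that the concentration $c$ satisfies
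\[ \Delta c=0\ \text{ outside }\Sigma_\eps,\qquad -\p_nc=j_\eps\ \text{ on }\p\Sigma_\eps,\qquad c\to0\ \text{ at infinity}. \]
We take $j_\eps=j(z)$, where $j$ has bounded variation and is constant near $z=1$ and near $z=-1$. Near the ends we allow $j_\eps(\pm e+\eps\xi)=J_\pm(\xi)$, where $J_\pm$ are bounded axisymmetric functions on $\p K_\pm$ equal to $j(\pm1)$ outside a bounded set. This includes the usual half-coated Janus rod.

With unit mobility, the fluid slips along the surface with velocity $\nabla_Sc$, the tangential gradient of $c$. The force-free rod then moves with velocity $W_\eps e$, where \cite{SS}
\begin{equation}\label{speeddef}
W_\eps=-\frac1{F_\eps}\int_{\p\Sigma_\eps}\sigma n\cdot\nabla_Sc\,dS,\qquad F_\eps=\int_{\p\Sigma_\eps}\sigma n\cdot e\,dS,
\end{equation}
and $\sigma$ is the stress of $u_\eps$ for $u_\infty=e$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Let $P_\pm$ be the pressure of the model flow $Ue$ for $K_\pm$, normalized to tend to zero at infinity away from the arm.

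\begin{theorem}[Speed of a blunt phoretic rod]\label{thm:speed}
The limits
\[ \kappa_\pm=\lim_{R\to\infty}\int_{\p K_\pm}P_\pm J_\pm\,\chi(|\xi_3|/R)\,dS \]
exist, and
\begin{equation}\label{speed}
W_\eps=\frac{\kappa_-+\kappa_+}{4\pi}\,\eps\sqrt L+O(\eps).
\end{equation}
The leading term is in general nonzero. For any caps, if $J_+=0$ and $J_-=1-\chi(|\xi_3|/R)$ with $R$ large, then $\kappa_+=0$ and $\kappa_-=-\pi(\log R)^{-1/2}+O((\log R)^{-3/2})$.
\end{theorem}

Inserting the uniform density \eqref{RFT} into \eqref{speeddef} produces a speed of order $\eps L$, as in \cite{GLA}. Theorem \ref{thm:speed} shows that this term is absent, and that the leading term does not depend on the flux in the middle of the rod. To our knowledge, \eqref{speed} has not been obtained before even formally. We do not treat variable mobility, or the reaction kinetics considered in \cite{Yar}.

We give the argument first for the Laplace equation, in Section \ref{sec:lap}, where there is no pressure. Its core rests on four lemmas, stated in Section \ref{sec:lemmas}. In Section \ref{sec:stokes} we prove these lemmas for the Stokes equations, estimate the pressure, and deduce Theorems \ref{thm:force}--\ref{thm:speed}. A geometric fact about the fluid region is checked in Appendix \ref{app:john}. We use standard interior and boundary regularity for both equations without comment; see \cite{Gal}.

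\section{End effects for the Laplace equation}\label{sec:lap}
In this section all fields are scalar, every function is admissible, and $\cR=2\pi$. The quantity $f(s)$ is defined with $\p_nu_\eps$ in place of $\sigma n$. For $u_\infty=1$ it is the charge per unit length on a conductor at unit potential.

\begin{theorem}[Laplace end effects]\label{thm:lap}
With these conventions, Theorems \ref{thm:force}--\ref{thm:rellich} hold for the Laplace equation.
\end{theorem}

One consequence concerns the field at the tip of a conducting post. For the hemisphere-capped post many approximate formulas have been proposed, and no exact one is known \cite{ADF}.

\begin{corollary}[Field enhancement]\label{cor:post}
Let a grounded cylindrical post of radius $1$ and height $\ell$ stand on a grounded plane, in a normal field of unit strength. Let its cap be given by a fixed model set $K$ with $C^{1,1}$ boundary. Then the field strength at a fixed point $\xi$ of the cap is
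\[ \frac{\ell}{\sqrt{\log\ell}}\bigg(|\nabla U(\xi)|+O\Big(\frac1{\log\ell}\Big)\bigg). \]
If $K$ is convex, the mean of $|\nabla U|^2$ over the projection of the cap equals $2$.
\end{corollary}

We keep the words ``admissible'' and ``free'', and the notation for transposes, so that the proofs can be reread for the Stokes equations.

\subsection{Preliminaries: geometry at one scale}
By the \emph{local setting} we mean that $\Sigma=\Phi(\eta K)$ in $B_1$, where $\Phi$ satisfies \eqref{chart} on $B_2$ with $c_0,c_1$ small. Every vertex is in this setting after a fixed dilation, which changes $T$ by $O(1)$. Constants depend only on $K$ and on finitely many of the $c_k$. For $r\le1$ we write
\[ t=t(r)=\log(r/\eta). \]

Let $R_*\eta\le r\le1$ with $R_*$ large, and dilate $B_r$ to $B_{16}$. Let $\gamma_j$ be the dilated centerlines $\Phi(\R_+e_j)$, let $d$ be the distance to their union, and set
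\[ \delta=(\eta/r)^{1-\alpha},\qquad \Lambda=\log(1/\delta)=(1-\alpha)t,\qquad \A(a,b)=\{a<|x|<b\}. \]
The dilated body, still called $\Sigma$, has the following properties for some fixed $C_0$.
\begin{itemize}
\item[(G1)] $\Sigma\cap B_{16}\subset\{d\le C_0\delta\}$ and $\{d\le\delta/C_0\}\cap\A(\frac18,16)\subset\Sigma$.
\item[(G2)] In $\A(\frac18,16)$ the curves $\gamma_j$ are uniformly smooth, uniformly separated, and within $O(r)$ of the rays $\R_+e_j$ in $C^1$. Also $|\{d<\lambda\}\cap B_{16}|\le C\lambda^2$.
\item[(G3)] If $C_0\delta\le a\le b/2\le8$, then $\A(a,b)\setminus\Sigma$ is a John domain with a uniform constant.
\end{itemize}
The first two follow directly from \eqref{chart}. The third is needed only for the Stokes equations and is proved in Appendix \ref{app:john}.

Fix a small $d_0<1/100$ such that, in $\A(\frac18,16)$, the nearest point projection $\pi$ onto the centerlines is smooth on $\{d<2d_0\}$. There we write
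\[ y=x-\pi(x),\qquad e_r=y/d=\nabla d,\qquad \tau=\tau(\pi(x)). \]
Let $\zeta=\zeta(d)$ be a smooth function with
\begin{equation}\label{zeta}
\zeta=1\ \text{ for }d\le C_0\delta,\qquad \zeta=\Lambda^{-1}\log(1/d)\ \text{ for }2C_0\delta\le d\le d_0/2,\qquad \zeta=0\ \text{ for }d\ge d_0,
\end{equation}
and with $|\zeta^{(k)}|\le C\Lambda^{-1}d^{-k}$ for $k=1,2$. Then $|\zeta|\le C\Lambda^{-1}|\log d|$.

\subsection{Energy estimate, correctors and mean values}\label{sec:lemmas}
The first three lemmas refer to the dilated body above. Logarithmic correctors of this kind are familiar from homogenization \cite{All}; see also \cite{HPS}.

\begin{lemma}[Energy estimate]\label{lem:energy}
Let $D'\Subset D\subset B_{16}$ be two fixed balls $B_b$ with $b\ge1$, or two fixed shells $\A(a,b)$ with $\frac18\le a\le b/2$. If $v\in V(D)$ and $|\D(v,\varphi)|\le\mu\norm{\nabla\varphi}_{L^2}$ for all $\varphi\in V_0(D)$, then
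\[ \norm{\nabla v}_{L^2(D')}\le C\big(\norm{v}_{L^2(D)}+\mu\big). \]
\end{lemma}

\begin{lemma}[Rough corrector]\label{lem:rough}
Let $1\le b\le16$, and let $\psi\in H^2\cap H^1_0(B_b)$ be admissible. There is an admissible $w\in H^1_0(B_b)$ with $w=\psi$ on $\Sigma$ and $\norm{\nabla w}_{L^2}\le C\Lambda^{-1/2}\norm{\psi}_{H^2}$.
\end{lemma}

\begin{lemma}[Sharp corrector]\label{lem:sharp}
For each admissible $\psi\in C_c^\infty(\A(\frac14,11))$ there is a smooth admissible $w_\psi$, supported within $d_0$ of the support of $\psi$, such that $w_\psi=\psi$ on $\Sigma$ and $\norm{w_\psi}_{L^2}\le C/\Lambda$. If the shell $D$ contains the $4d_0$-neighborhood of the support of $\psi$, then
\begin{equation}\label{sharp1}
|\D(v,w_\psi)|\le C\Lambda^{-1}\norm{v}_{H^1(D)}\qquad\text{for all }v\in V(D).
\end{equation}
For two such fields,
\begin{equation}\label{sharp2}
\D(w_\psi,w_{\tilde\psi})=\frac1\Lambda\sum_j\int_{\gamma_j}\psi\cdot\cR(\tau)\tilde\psi\,ds+O(\Lambda^{-2}).
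\end{equation}
The constants depend on the $C^3$ norms of $\psi$ and $\tilde\psi$.
\end{lemma}

\begin{lemma}[Mean values]\label{lem:mean}
There are smooth functions $g$ and $\Psi$, supported in $\overline{\A(1,2)}$ and $\overline{\A(1,4)}$ respectively, with $\Psi$ admissible, such that
\begin{itemize}
\item[(a)] $\int g^{\rm T}h\,dx=h(0)$ for every free solution $h$ in $B_3$;
\item[(b)] $\D(u,\Psi)=\int g(x)^{\rm T}\big(u(x)-u(2x)\big)\,dx$ for every admissible $u\in H^1(B_5)$;
\item[(c)] $\int_0^\infty\Psi(se)^{\rm T}ds\ \cR(e)=\frac12\log2$ for every unit vector $e$.
\end{itemize}
\end{lemma}

In the Stokes case $g$ and $\Psi$ are matrices, the columns of $\Psi$ are admissible, and the right side of (c) is a multiple of the identity.

\begin{proof}[Proof of Lemmas \ref{lem:energy}--\ref{lem:mean} for the Laplace equation]
Lemma \ref{lem:energy} is Caccioppoli's inequality. For Lemma \ref{lem:rough}, let
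\begin{equation}\label{zeta0}
\zeta_0=\min\bigg\{1,\frac{\log_+(1/d)}{\log(1/(C_0\delta))}\bigg\}.
\end{equation}
By (G1) and (G2), $\zeta_0=1$ on $\Sigma$, $\norm{\nabla\zeta_0}_{L^2}\le C\Lambda^{-1/2}$ and $\norm{\zeta_0}_{L^3}\le C/\Lambda$. Since $H^2$ embeds in $L^\infty\cap W^{1,6}$, we may take $w=\zeta_0\psi$.

For Lemma \ref{lem:sharp} we take $w_\psi=\zeta\psi$. Integration by parts gives
\[ \D(v,\zeta\psi)=\int\zeta\,\nabla v\cdot\nabla\psi\,dx-\int v\,(\nabla\psi\cdot\nabla\zeta+\psi\Delta\zeta)\,dx. \]
Since $\Delta d=1/d+O(1)$, \eqref{zeta} yields
\[ |\nabla\zeta|+|\Delta\zeta|\le C\Lambda^{-1}\big(d^{-1}+\delta^{-2}{\bf 1}_{\{d\le2C_0\delta\}}\big). \]
We have $\norm{\zeta}_{L^2}\le C/\Lambda$, and $d^{-1}$ is bounded in $L^{6/5}$, so it may be paired with $v\in L^6$. Because $v$ vanishes for $d\le\delta/C_0$, Poincar\'e's inequality on the normal discs bounds the integral of $|v|$ over $\{d\le2C_0\delta\}\cap\operatorname{supp}\psi$ by $C\delta^2\norm{\nabla v}_{L^2(D)}$. This proves \eqref{sharp1}.

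Next, on $\{d<d_0\}$ we have
\begin{equation}\label{expand}
\nabla(\zeta\psi)=-\frac{\psi\,e_r}{\Lambda d}{\bf 1}_{\{d>C_0\delta\}}+O(\mathcal E),\qquad \mathcal E=\frac1\Lambda\Big(|\log d|+\delta^{-1}{\bf 1}_{\{d\le2C_0\delta\}}\Big).
\end{equation}
The integrals of $\mathcal E^2$ and of $\mathcal E/(\Lambda d)$ are $O(\Lambda^{-2})$. In tubular coordinates $dx=(1+O(d))\,d\,{\rm d}d\,{\rm d}\theta\,{\rm d}s$, and $\psi(x)=\psi(\pi(x))+O(d)$. Since $\log(d_0/(C_0\delta))=\Lambda+O(1)$, we obtain \eqref{sharp2}.

For Lemma \ref{lem:mean}, let $\G=1/(4\pi|x|)$ and $\Psi_1=\chi(|x|)\G$. Define $g$ by $-\Delta\Psi_1=\delta_0-g$, and set
\begin{equation}\label{Psi}
\Psi(x)=\tfrac12\Psi_1(x/2)-\Psi_1(x).
\end{equation}
Pairing the equation for $\Psi_1$ with $h$ gives (a). Part (b) follows from $-\Delta\Psi=g(x)-\frac18g(x/2)$, and (c) follows from $\int_0^\infty(\chi(s/2)-\chi(s))\,ds/s=\log2$.
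\end{proof}

\subsection{Solutions at one scale}
We first show that the body changes a solution by only $O(1/\Lambda)$ in $L^2$. We then compute the force which it exerts, up to $O(\Lambda^{-2})$.

\begin{proposition}[One scale]\label{prop:one}
Let $u$ be a solution in $B_{16}$ with $\norm{u}_{L^2(B_{16})}\le1$.
\begin{itemize}
\item[(a)] There is a free solution $h$ in $B_{12}$ with $\norm{u-h}_{L^2(B_{12})}\le C/\Lambda$.
\item[(b)] For any such $h$, let $\tilde h\in C_c^\infty(\A(\frac14,11))$ be admissible, bounded in $C^3$, and equal to $h$ on $\A(\frac13,10)$. Then $v=u-h+w_{\tilde h}$ satisfies $\norm{v}_{H^1(\A(3/4,8))}\le C/\Lambda$.
\item[(c)] For each fixed smooth admissible $\psi$ supported in $\overline{\A(1,4)}$,
\[ \D(u,\psi)=-\frac1\Lambda\sum_j\int_{\gamma_j}\psi\cdot\cR(\tau)h\,ds+O(\Lambda^{-2}). \]
\end{itemize}
\end{proposition}

\begin{proof}
We begin with a duality estimate. Let $B$ be $B_{12}$ or $B_{15}$. Let $h$ be the free solution in $B$ with the same trace as $u$, and let $h_0\in H^1(B)$ be any free solution. Let $\psi\in H^1_0(B)$ be the admissible field with $\D(\psi,\varphi)=\int(u-h)\cdot\varphi$ for all admissible $\varphi\in H^1_0(B)$. Then $\norm{\psi}_{H^2}\le C\norm{u-h}_{L^2}$. If $w$ is the rough corrector of $\psi$, then $\psi-w\in V_0(B)$, and so
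\[ \norm{u-h}_{L^2(B)}^2=\D(\psi,u-h)=\D(\psi,u)=\D(w,u)=\D(w,u-h_0). \]
Therefore
\begin{equation}\label{dual}
\norm{u-h}_{L^2(B)}\le C\Lambda^{-1/2}\norm{\nabla(u-h_0)}_{L^2(B)}.
\end{equation}

Lemma \ref{lem:energy} gives $\norm{\nabla u}_{L^2(B_{15})}\le C$. By \eqref{dual} with $h_0=0$, there is a free solution $h_1$ with $\norm{u-h_1}_{L^2(B_{15})}\le C\Lambda^{-1/2}$. Choose an admissible field in $C_c^\infty(B_{14})$ which is bounded in $H^2$ and equals $h_1$ on $B_{13}$, and let $w_1$ be its rough corrector. The field $v_1=u-h_1+w_1$ belongs to $V(B_{13})$, and $\D(v_1,\varphi)=\D(w_1,\varphi)$ for $\varphi\in V_0(B_{13})$. Lemma \ref{lem:energy} then gives $\norm{\nabla(u-h_1)}_{L^2(B_{12})}\le C\Lambda^{-1/2}$. Applying \eqref{dual} in $B_{12}$ with $h_0=h_1$ proves (a).

For (b), let $D=\A(\frac12,9)$. Then $v\in V(D)$ and $\norm{v}_{L^2(D)}\le C/\Lambda$. For $\varphi\in V_0(D)$ we have $\D(v,\varphi)=\D(w_{\tilde h},\varphi)$, which is at most $C\Lambda^{-1}\norm{\nabla\varphi}_{L^2}$ by \eqref{sharp1}. Lemma \ref{lem:energy} gives the claim.

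For (c), we use $\psi-w_\psi\in V_0(B_{16})$ and $\D(h,w_\psi)=0$ to write
\[ \D(u,\psi)=\D(u,w_\psi)=\D(v,w_\psi)-\D(w_{\tilde h},w_\psi). \]
The first term is $O(\Lambda^{-2})$ by \eqref{sharp1} and (b). The second is given by \eqref{sharp2}.
\end{proof}

\subsection{Passage through the scales}
We return to the local setting. For a solution $u$ and a free solution $H$ in $B_1$, define
\[ \phi(r)=\int g(x)^{\rm T}u(rx/8)\,dx,\qquad E_H(r)=\inf_c\av{u-H-c}_r,\qquad E=E_0,\qquad N(r)=\av{u}_r, \]
where $c$ ranges over constants. By Lemma \ref{lem:mean}(a),
\begin{equation}\label{meanclose}
\av{u-\phi(r)-(H-H(0))}_r\le CE_H(r),\qquad |\phi(r)|\le CN(r),\qquad N(r)\le|\phi(r)|+CE(r).
\end{equation}

Let $R_*\eta\le r\le1$, and let $h$ be given by Proposition \ref{prop:one}(a) at the scale $r$. Then $\av{u-h}_{r/2}\le CN(r)/t$. The interior gradient estimate for $h-H$ gives, for $0<\theta\le1/4$,
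\begin{equation}\label{decay}
E_H(\theta r)\le C\theta E_H(r)+C_\theta N(r)/t .
\end{equation}

Next we apply Proposition \ref{prop:one}(c) to $\Psi$. By Lemma \ref{lem:mean}(b), the left side is $\phi(r/2)-\phi(r)$. On the support of $\Psi$ we have $|h-\phi(r)|\le C(E(r)+N(r)/t)$. By (G2), replacing $\gamma_j$ with its ray changes the integral by $O(rN(r))$. Lemma \ref{lem:mean}(c) and the relation $m/(2\Lambda)=\nu/t$ now give
\begin{equation}\label{flow}
\bigg|\phi(r/2)-\Big(1-\frac{\nu\log2}{t}\Big)\phi(r)\bigg|\le\frac Ct\Big(E(r)+\big(r+t^{-1}\big)N(r)\Big).
\end{equation}
This is a discrete form of $d\phi/dt=\nu\phi/t$. We integrate it together with \eqref{decay}, in the manner of the excess decay iterations of homogenization theory \cite{AL}.

\begin{proposition}[All scales]\label{prop:all}
Let $0<\beta<1$. There are constants $R_1$ and $C$ such that the following hold for every solution $u$ in $B_1$ with $\av{u}_1\le1$, and for $R_1\eta\le r\le1$.
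\begin{itemize}
\item[(i)] $\av{u}_r\le C(t/T)^\nu$.
\item[(ii)] If $H$ is a free solution in $B_1$ with $\av{H}_1\le1$, then
\[ \av{u-(t/T)^\nu H}_r\le C(t/T)^\nu\big(t^{-1}+\av{u-H}_1\big). \]
\item[(iii)] If $\phi(R_1\eta)=0$, then $\av{u}_r\le Cr^\beta$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a negative integer power $\theta$ of $2$ such that $C\theta\le\theta^\beta/4$ in \eqref{decay}. Let $r_k=\theta^kr_0$ for $0\le k\le n$, where $\theta<r_0\le1$ and $r_n=R_1\eta$. It suffices to prove the estimates at these radii. Set
\[ t_k=t(r_k),\qquad \hat\phi_k=(T/t_k)^\nu\phi(r_k),\qquad \hat E_k=(T/t_k)^\nu E(r_k). \]
We use \eqref{decay} once and \eqref{flow} a fixed number of times. If $t_n=\log R_1$ is large, we obtain
\begin{equation}\label{rec}
\hat E_{k+1}\le\tfrac12\theta^\beta\hat E_k+\frac C{t_k}|\hat\phi_k|,\qquad
|\hat\phi_{k+1}-\hat\phi_k|\le\frac C{t_k}\Big(\hat E_k+\big(r_k+t_k^{-1}\big)|\hat\phi_k|\Big).
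\end{equation}
Here $C$ does not depend on $R_1$, and $|\hat\phi_0|+\hat E_0\le C$.

(i) Let $M_k=1+\max_{i\le k}|\hat\phi_i|$. Since $t_k$ is decreasing, the first inequality in \eqref{rec} gives $\hat E_k\le C(r_k^\beta+M_k/t_k)$. The second then gives
\[ |\hat\phi_{k+1}-\hat\phi_k|\le CM_k\big(r_k^\beta/t_k+t_k^{-2}\big). \]
The $t_k$ form an arithmetic progression, so $\sum_{i\le k}(r_i^\beta/t_i+t_i^{-2})\le C/t_k$. The discrete Gr\"onwall inequality yields $M_k\le C$. This proves (i), and also
\begin{equation}\label{philimit}
|\hat\phi_k-\hat\phi_0|\le C/t_k .
\end{equation}

(ii) Let $\mu=\av{u-H}_1$. For $r\ge1/2$ the estimate is immediate. By \eqref{decay} and (i), the numbers $x_k=(T/t_k)^\nu E_H(r_k)$ satisfy $x_{k+1}\le\frac12x_k+C/t_k$ and $x_0\le C\mu$. Hence $x_k\le C(\mu+1/t_k)$. Moreover $\hat\phi_0=H(0)+O(\mu+1/T)$. From \eqref{meanclose} and \eqref{philimit} we get
\[ \av{u-(t/T)^\nu H(0)-(H-H(0))}_r\le C(t/T)^\nu(\mu+t^{-1}). \]
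It remains to estimate $(1-(t/T)^\nu)(H-H(0))$, which is at most $Cr\log(1/r)/T$ on $B_r$. Since $T/t\le1+\log(1/r)$, this is bounded by $C(t/T)^\nu/t$.

(iii) Let $Y=\max_kr_k^{-\beta}|\hat\phi_k|$. The first inequality in \eqref{rec} gives $\hat E_k\le Cr_k^\beta(1+Y)$. Since $\hat\phi_n=0$, the second gives
\[ |\hat\phi_k|\le\sum_{i=k}^{n-1}|\hat\phi_{i+1}-\hat\phi_i|\le\frac{C}{\log R_1}\,r_k^\beta(1+Y). \]
For large $R_1$ this forces $Y\le1$, and (iii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lap}: model problem and flow near a vertex}\label{sec:model}
\begin{proof}[Proof of Theorem \ref{thm:model}]
Let $b$ be a coordinate vector, and take $\Phi$ to be the identity. By Lemma \ref{lem:rough} there is an admissible $w$ with $w=b$ on $\eta K\cap B_1$ and $\norm{w}_{H^1(B_1)}\le CT^{-1/2}$. Let $u^\eta$ minimize the Dirichlet integral over $b-w+V_0(B_1)$. It is a solution, and $\av{u^\eta-b}_1\le CT^{-1/2}$ by Poincar\'e's inequality. Proposition \ref{prop:all}(ii) gives
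\[ \av{T^\nu u^\eta(\eta\,\cdot)-(\log R)^\nu b}_R\le C(\log R)^\nu\big((\log R)^{-1}+T^{-1/2}\big),\qquad R_1\le R\le1/\eta. \]
By Lemma \ref{lem:energy}, a subsequence converges weakly in $H^1_{\rm loc}$ as $\eta\to0$. The limit is a solution satisfying \eqref{Ugrowth}. We call it $Ub$ and extend linearly in $b$.

Now consider the space of solutions in $\R^3$ with $\av{u}_R=o(R^\beta)$, where $0<\beta<1$. Suppose that $u$ lies in this space and $\phi(R_1)=0$. Applying Proposition \ref{prop:all}(iii) to $u(\varrho\,\cdot)$ gives
\[ \av{u}_R\le C(R/\varrho)^\beta\av{u}_\varrho\to0\qquad\text{as }\varrho\to\infty. \]
Thus $u\mapsto\phi(R_1)$ is injective. The dimension of the space is therefore at most the number of components of $b$, and the fields $Ub$ exhaust it. The growth condition \eqref{Ugrowth} determines $b$, so $U$ is unique.
\end{proof}

From now on $\beta=3/4$. The proof shows that the linear map which sends $b$ to the mean $\phi(R_1)$ of $Ub$ is invertible.

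\begin{proposition}[Local inner limit]\label{prop:inner}
In the local setting, let $u$ be a solution and $H$ a free solution in $B_1$, with $\av{u}_1,\av{H}_1\le1$ and $\av{u-H}_1\le1/T$. Then there is $b$ such that, for every fixed $R$,
\[ |b-T^{-\nu}H(0)|\le CT^{-\nu-1},\qquad \norm{u(\Phi(\eta\,\cdot))-Ub}_{H^1(B_R)}\le C_R\,\eta^{1/4}. \]
If $\Phi$ is the identity, then in addition
\begin{equation}\label{algebraic}
\av{u(\eta\,\cdot)-Ub}_R\le C(\eta R)^{3/4},\qquad R_1\le R\le1/\eta.
\end{equation}
\end{proposition}

\begin{proof}
We first straighten the arms at the intermediate scale $r=\eta^{1/2}$. Set $u_r(x)=u(rx)$ and $\Phi_r(x)=\Phi(rx)/r$. Then $\Phi_r$ is within $Cr$ of the identity in $W^{2,\infty}(B_1)$, and it maps $rK$ to the dilated body. Also $\norm{u_r}_{H^1(B_2)}\le C$, by Proposition \ref{prop:all}(i) and Lemma \ref{lem:energy}.

The pullback $\mathcal Pv=v\circ\Phi_r$ maps $V_0(\Phi_r(B_1))$ onto the space $V_0(B_1)$ of the body $rK$, and
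\begin{equation}\label{pullback}
|\D(\mathcal Pv,\mathcal P\varphi)-\D(v,\varphi)|\le Cr\norm{v}_{H^1}\norm{\varphi}_{H^1}.
\end{equation}
Let $\hat u$ be the solution in $B_1$ for the body $rK$ with $\hat u-\mathcal Pu_r\in V_0(B_1)$. Testing with this difference and using \eqref{pullback}, we find
\begin{equation}\label{straighten}
\norm{\hat u-u_r\circ\Phi_r}_{H^1(B_1)}+\norm{\hat u-u_r}_{L^2(B_1)}\le Cr.
\end{equation}

The function $\tilde u(x)=\hat u(rx)$ is a solution for $K$ in $B_{1/r}$. Let $b_0=T^{-\nu}H(0)$. Since $t(r)=\log(1/r)=T/2$, Proposition \ref{prop:all}(ii) and \eqref{Ugrowth} show that both $\tilde u$ and $Ub_0$ are within $C/T$ of $2^{-\nu}H(0)$ in the norm $\av{\cdot}_{1/r}$. Applying Proposition \ref{prop:all}(i) to their difference gives
\[ \av{\tilde u-Ub_0}_{R_1}\le CT^{-\nu-1}. \]
Choose $b$ so that $\tilde u-Ub$ has $\phi(R_1)=0$. Then $|b-b_0|\le CT^{-\nu-1}$, and hence $\av{\tilde u-Ub}_{1/r}\le C$. Proposition \ref{prop:all}(iii) and Lemma \ref{lem:energy} give $\norm{\tilde u-Ub}_{H^1(B_R)}\le C_Rr^{3/4}$. Rescaling \eqref{straighten}, and using $H^1\subset L^6$, gives
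\[ \norm{\tilde u-u(\Phi(\eta\,\cdot))}_{H^1(B_R)}\le C_Rr^{1/2}=C_R\,\eta^{1/4}. \]

If $\Phi$ is the identity, then $\tilde u=u(\eta\,\cdot)$ is a solution in all of $B_{1/\eta}$, and $\av{\tilde u-Ub}_{1/\eta}\le C$. In this case Proposition \ref{prop:all}(iii) gives \eqref{algebraic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
By Proposition \ref{prop:inner}, it suffices to show that for every fixed ball $B$,
\begin{equation}\label{global}
\norm{u_\eps-u_\infty}_{L^2(B)}\le C/L.
\end{equation}
An interior point of an arc is in the local setting with $m=2$ and $\alpha=0$. We may therefore cover $\Gamma$ by finitely many balls in which, after dilation, Lemma \ref{lem:rough} applies with $\Lambda=L+O(1)$. Let $B'$ be a ball containing all of them, and let $\psi\in H^2(B')$ be admissible. Near $\Gamma$, split $\psi$ into admissible pieces supported in these balls, and add their rough correctors. We obtain a compactly supported admissible field $w[\psi]$ which equals $\psi$ on $\Sigma_\eps$ and satisfies $\norm{\nabla w[\psi]}_{L^2}\le CL^{-1/2}\norm{\psi}_{H^2(B')}$.

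The field $u_\eps-u_\infty$ minimizes the Dirichlet integral among admissible fields in $L^6$ equal to $-u_\infty$ on $\Sigma_\eps$. Comparison with $-w[u_\infty]$ gives $\norm{\nabla(u_\eps-u_\infty)}_{L^2}\le CL^{-1/2}$. Now let $\psi$ be the decaying solution of the equation in $\R^3$, without a body, with source $F\in L^2(B)$. Then
\[ \int F\cdot(u_\eps-u_\infty)\,dx=\D(\psi,u_\eps-u_\infty)=\D(w[\psi],u_\eps-u_\infty)\le\frac CL\norm{F}_{L^2}, \]
which proves \eqref{global}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lap}: force density}\label{sec:force}
\begin{proof}[Proof of Theorem \ref{thm:force}]
Let $x_0=X(s)$, let $\Lambda$ be as in the theorem, and set $\omega=(\Lambda/L)^\nu$. Fix a small $c>0$. We claim that on the ball $B_{cs}(x_0)$, the root mean square of $u_\eps/\omega-u_\infty$ is at most $C/\Lambda$. For small $s$ this follows from \eqref{global} and Proposition \ref{prop:all}(ii) at the vertex, with $r=2s$. For $s$ bounded below it follows from \eqref{global} alone.

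We now apply the local theory a second time, centered at $x_0$. After dilating $B_{cs}(x_0)$ to $B_1$ and rotating, the body has the form $\Phi'(\eta'K')$. Here $K'$ is the infinite cylinder of radius $1$, so that $\nu=1$, and
\[ \eta'=\frac{\eps\rho(s)}{cs},\qquad \log(1/\eta')=\Lambda+O(1). \]
The chart $\Phi'$ is smooth uniformly in $s$, because $|\rho^{(k)}|\le C_ks^{-k}\rho$. By Theorem \ref{thm:model}, the model solution for $K'$ is $U'=\log d$, where $d$ is the distance to the axis. Proposition \ref{prop:inner} shows that, in the variable $\xi$ defined by $x=x_0+cs\,\Phi'(\eta'\xi)$,
\begin{equation}\label{twoD}
u_\eps=\frac\omega\Lambda\Big(U'u_\infty(x_0)+O(1/\Lambda)\Big)\qquad\text{in }H^1(B_4).
\end{equation}
In this variable, $u_\eps$ and $U'$ vanish on the same smooth boundary, and they satisfy equations whose coefficients differ by $O(\eta')$ in $C^k$. Boundary regularity therefore upgrades \eqref{twoD} to $C^1$ on $\overline{B_3\setminus K'}$. Since $\mathcal J=\eps\rho(s)(1+O(\eta'))$ and $\p_nU'=1$, we obtain $f(s)=\omega\Lambda^{-1}(2\pi u_\infty(x_0)+O(1/\Lambda))$.
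\end{proof}

\subsection{Proof of Theorem \ref{thm:lap} and Corollary \ref{cor:post}: end identity}\label{sec:rellich}
\begin{proof}[Proof of Theorem \ref{thm:rellich}]
We use Rellich's identity for translations along $e_1$. Let $u=Ub$, and write $\p_1=e_1\cdot\nabla$. The field
\[ Q[u]=\tfrac12|\nabla u|^2e_1-(\nabla u)^{\rm T}\p_1u \]
is divergence free outside $K$, and $Q\cdot n=-\frac12|\p_nu|^2\,n\cdot e_1$ on $\p K$. Set $u_R(x)=(\log R)^{-1/2}u(Rx)$. For large $R$ the divergence theorem gives
\begin{equation}\label{rel1}
\frac12\int_{\p K}|\p_nu|^2\,n\cdot e_1\,dS=\log R\int Q[u_R]\cdot\nabla\big(\chi(|x|)\big)\,dx .
\end{equation}

By \eqref{Ugrowth}, Proposition \ref{prop:one}(b) applies to $u_R$ with $h=b$ and $\Lambda=\log R+O(1)$. On $\A(\frac34,8)$ we thus have $u_R=b-w+v$, with $\norm{v}_{H^1}\le C/\Lambda$. Since the arm is straight and $b$ is constant, the corrector $w$ depends only on $y$ near the arm. It satisfies $|\nabla w|\le C/(\Lambda d)$ and, by \eqref{expand},
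\begin{equation}\label{slice}
\int_{\R^2}|\nabla w|^2\,dy=\Lambda^{-1}b\cdot\cR b+O(\Lambda^{-2}).
\end{equation}
Hence $\norm{\p_1u_R}_{L^2}\le C/\Lambda$ and $\norm{\nabla u_R}_{L^2}\le C\Lambda^{-1/2}$ on this shell. Up to $O(\Lambda^{-3/2})$, the integral on the right of \eqref{rel1} is therefore $\frac12\int|\nabla w|^2\,\p_1\chi(|x|)\,dx$. Near the arm, $\p_1\chi(|x|)=\chi'(x\cdot e_1)+O(d)$, and $\int\chi'=-1$. So the right side of \eqref{rel1} tends to $-\frac12b\cdot\cR b$ as $R\to\infty$.
\end{proof}

This completes the proof of Theorem \ref{thm:lap}.

\begin{proof}[Proof of Corollary \ref{cor:post}]
Odd reflection in the plane shows that the potential is $\ell\,u_\eps(x/\ell)$, where $\eps=1/\ell$, $u_\infty=z$, and $\Sigma_\eps$ is a straight rod with ends at $z=\pm1$. The first claim follows from Theorem \ref{thm:inner} and boundary regularity. The second follows from Theorem \ref{thm:rellich}, since the projection has area $\pi$.
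\end{proof}

\section{End effects for the Stokes equations}\label{sec:stokes}
Admissible fields are now divergence free again. The main new step is the sharp corrector. Its vorticity agrees, up to a small error, with the vorticity of a Laplace corrector, and this reduces the Stokes estimates to the scalar ones.

\subsection{Proof of Lemmas \ref{lem:energy}--\ref{lem:mean}: divergence free constructions}
We use the following result \cite{ADM,DRS}. If $G$ is a bounded John domain and $k\in L^2(G)$ has mean zero, then there is $\varpi\in H^1_0(G)$ with
\begin{equation}\label{bog}
\dive\varpi=k,\qquad \norm{\nabla\varpi}_{L^2}\le C\norm{k}_{L^2},
\end{equation}
where $C$ depends only on the John constant of $G$.

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Interpolate the radii linearly to obtain domains $D_\lambda$ with $D_0=D'$ and $D_1=D$. Let $Y(\lambda)=\norm{\nabla v}_{L^2(D_\lambda)}$. For $\lambda<\lambda'$, take a cutoff $\chi_0$ supported in $D_{\lambda'}$, with $\chi_0=1$ on $D_\lambda$ and $|\nabla\chi_0|\le C/(\lambda'-\lambda)$.

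The function $\nabla\chi_0\cdot v=\dive(\chi_0v)$ has mean zero. It is supported in $G=D_{\lambda'}\setminus(\Sigma\cup\overline{B_{C_0\delta}})$, which is a John domain by (G3). Let $\varpi$ be given by \eqref{bog}. Testing with $\chi_0v-\varpi\in V_0(D)$ gives
\[ Y(\lambda)^2\le\mu Y(\lambda')+\frac{C\norm{v}_{L^2(D)}}{\lambda'-\lambda}\big(\mu+Y(\lambda')\big)\le\frac12Y(\lambda')^2+C\mu^2+\frac{C\norm{v}_{L^2(D)}^2}{(\lambda'-\lambda)^2}. \]
Iterating along $\lambda_i=1-(3/4)^i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rough}]
Let $\zeta_0$ be as in \eqref{zeta0}. The function $\dive(\zeta_0\psi)=\nabla\zeta_0\cdot\psi$ has mean zero and is supported in $\A(C_0\delta,b)\setminus\Sigma$. Its $L^2$ norm is at most $C\Lambda^{-1/2}\norm{\psi}_{H^2}$. We take $w=\zeta_0\psi-\varpi$, with $\varpi$ given by \eqref{bog}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sharp}]
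Let $M=2I-\tau\tau^{\rm T}$, and let $\psi_\perp=\psi-(\tau\cdot\psi)\tau$, so that $M\psi=\psi+\psi_\perp$. On $\{d<2d_0\}$ define $\pi_\lambda(x)=\pi(x)+\lambda y$ and
\[ Z(x)=\int_0^1(\nabla\pi_\lambda(x))^{\rm T}\big(\psi(\pi_\lambda(x))\times y\big)\,d\lambda . \]
This is the homotopy formula for the closed $2$-form associated with $\psi$. Since a $2$-form restricts to zero on a curve, $\curl Z=\psi$. We have $\nabla\pi_\lambda=\tau\tau^{\rm T}+\lambda(I-\tau\tau^{\rm T})+O(d)$, and hence
\[ Z=\tfrac12M\psi\times y+Z_1,\qquad |Z_1|\le Cd^2,\qquad |\nabla Z_1|\le Cd. \]
We define
\begin{equation}\label{wpsi}
w_\psi=\curl(\zeta Z)=\zeta\psi+\frac{d\zeta'}2\big(M\psi-2(e_r\cdot\psi)e_r\big)+\zeta'e_r\times Z_1 .
\end{equation}
This field is divergence free, has the required support, equals $\psi$ for $d\le C_0\delta$, and satisfies $\norm{w_\psi}_{L^2}\le C/\Lambda$.

We compute its curl for $2C_0\delta\le d\le d_0/2$, where $d\zeta'=-1/\Lambda$. The gradient of the last term in \eqref{wpsi} is $O(1/\Lambda)$. Since $\curl e_r=0$ and $\nabla e_r=d^{-1}(I-\tau\tau^{\rm T}-e_re_r^{\rm T})+O(1)$,
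\[ \curl\big((e_r\cdot\psi)e_r\big)=\nabla(e_r\cdot\psi)\times e_r=d^{-1}\psi_\perp\times e_r+O(1). \]
The first term of \eqref{wpsi} therefore contributes $-(\Lambda d)^{-1}e_r\times\psi$, and the second contributes $-(\Lambda d)^{-1}e_r\times\psi_\perp$. In the remaining parts of $\{d<d_0\}$ we have $|\nabla w_\psi|\le C\mathcal E$, with $\mathcal E$ as in \eqref{expand}. Thus
\begin{equation}\label{vort}
\curl w_\psi=-\frac{e_r\times M\psi}{\Lambda d}{\bf 1}_{\{d>C_0\delta\}}+O(\mathcal E)=\curl(\zeta M\psi)+O(\mathcal E).
\end{equation}

If $\dive v=0$ and $\varphi$ has compact support, then $\D(v,\varphi)=\int\curl v\cdot\curl\varphi$. So for $v\in V(D)$,
\[ \D(v,w_\psi)=\D(v,\zeta M\psi)+O\big(\Lambda^{-1}\norm{\nabla v}_{L^2(D)}\big). \]
The Laplace case of \eqref{sharp1}, applied to each component, bounds the first term. This proves \eqref{sharp1}.

Finally, at a point of the centerline,
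\[ \int_0^{2\pi}(e_r\times M\psi)\cdot(e_r\times M\tilde\psi)\,d\theta=2\pi\big(M\psi\cdot M\tilde\psi-2\psi_\perp\cdot\tilde\psi_\perp\big)=\psi\cdot\cR\tilde\psi. \]
Hence \eqref{sharp2} follows from \eqref{vort} just as it followed from \eqref{expand}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Let $\hat x=x/|x|$. The Stokeslet $\cS=(I+\hat x\hat x^{\rm T})/(8\pi|x|)$ satisfies $8\pi\cS b=\curl(b\times\hat x)$, and its pressure is $b\cdot x/(4\pi|x|^3)$. Define
\[ \Psi_1b=\frac1{8\pi}\curl\big(\chi(|x|)\,b\times\hat x\big)=\chi\cS b+\frac{\chi'}{8\pi}(I-\hat x\hat x^{\rm T})b. \]
Define $g$ by
\[ -\Delta\Psi_1b+\nabla\Big(\chi\,\frac{b\cdot x}{4\pi|x|^3}\Big)=(\delta_0-g)b, \]
and $\Psi$ by \eqref{Psi}. Parts (a) and (b) follow as before, since gradients pair to zero with divergence free fields. Along a ray the two terms containing $\chi'$ cancel after integration, so $\int_0^\infty\Psi(se)\,ds=(\log2)\cS(e)$. Part (c) follows from
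\[ \cS(e)\cR(e)=\tfrac14(I+ee^{\rm T})(2I-ee^{\rm T})=\tfrac12I. \qedhere \]
\end{proof}

\subsection{Proof of Theorems \ref{thm:force}--\ref{thm:rellich}: control of the pressure}\label{sec:pressure}
With the four lemmas available, Propositions \ref{prop:one}, \ref{prop:all} and \ref{prop:inner} and Theorems \ref{thm:model} and \ref{thm:inner} follow from the proofs in Section \ref{sec:lap}. Two constructions must be made divergence free.

First, whenever an admissible field on a ball is cut off or split into pieces, we write it as the curl of a potential with one more derivative, and we cut off the potential. Second, the pullback in Proposition \ref{prop:inner} is the Piola transform
\[ \mathcal Pv=(\det\nabla\Phi_r)(\nabla\Phi_r)^{-1}\,v\circ\Phi_r. \]
It preserves admissibility, and its matrix factor is $I+O(r)$ in $W^{1,\infty}$. Hence \eqref{pullback} and \eqref{straighten} still hold. The other two theorems involve the pressure.

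\begin{proof}[Proof of Theorem \ref{thm:force}]
We follow Section \ref{sec:force}. For the unit cylinder with axis $\tau$, the model solution and its pressure are
\[ U'b=(\log d)\,b+(1-d^{-2})\big(\tfrac12b_\perp-(b\cdot e_r)e_r\big),\qquad P'b=-2\,b\cdot e_r/d. \]
This classical flow exerts the force $\cR(\tau)b$ per unit length. Boundary regularity upgrades \eqref{twoD} to $C^1$ for the velocity, and to $C^0$ for the pressure modulo a constant $p_0$. Since $\int_0^{2\pi}n\,\mathcal J\,d\theta=O(\eps\rho\,\eta')$, we obtain
\[ f(s)=\frac\omega\Lambda\big(\cR u_\infty(x_0)+O(1/\Lambda)\big)+O(\eps\rho\,\eta'|p_0|). \]

To bound $p_0$ we integrate $\nabla p_\eps$ along a path. At a point at distance $\lambda$ from the body, $|\nabla p_\eps|$ is at most $C\lambda^{-2}$ times the root mean square oscillation of $u_\eps$ on the ball of radius $\lambda/2$ about that point. We start at distance $\eps\rho$ from the surface and move straight away from $x_0$ until $\lambda$ is comparable to $cs$. By Proposition \ref{prop:all}(ii) centered at $x_0$, the oscillation on this part is at most $C\omega(\Lambda^{-1}+\lambda)$.

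We continue to unit distance along a curve on which $\lambda$ is comparable to the distance from the vertex. There Proposition \ref{prop:all}(i) bounds the oscillation by $C\omega(1+\log_+(\lambda/s))^\nu$. At unit distance $|p_\eps|\le C$, because $\nabla(u_\eps-u_\infty)$ is bounded in $L^2$. At the starting point, therefore,
\[ |p_\eps|\le C\omega\Big(\frac1{\eps\rho\Lambda}+\Lambda+\frac1s\Big)\le\frac{C\omega}{\eps\rho\Lambda}, \]
where we used $\eps\rho/s\le Ce^{-\Lambda}$. The same bound holds for $p_0$, and \eqref{forcelaw} follows. We have also shown that on the cross section at $s$,
\begin{equation}\label{traction}
|\sigma n|\le\frac{C\omega}{\eps\rho\Lambda}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rellich}]
We add $p\,\p_1u$ to the field $Q[u]$ of Section \ref{sec:rellich}. The sum is divergence free. Its normal component on $\p K$ is unchanged, since $n\cdot\p_nu=0$ there.

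We may subtract any constant from $p$. By \eqref{bog} and (G3), with a suitable constant the pressure of $u_R$ is $O(\Lambda^{-1/2})$ in $L^2(\A(\frac34,8)\setminus\Sigma)$. The new term therefore contributes $O(\Lambda^{-3/2})$ to the integral in \eqref{rel1}. The corrector \eqref{wpsi} again depends only on $y$ and satisfies $|\nabla w|\le C/(\Lambda d)$. It is divergence free, so $\int|\nabla w|^2dy=\int|\curl w|^2dy$, and \eqref{vort} gives \eqref{slice}. The rest of the proof is unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm:speed}: speed of a phoretic rod}
We take $u_\infty=e$ and write $p=p_\eps$. By symmetry, $p$ depends only on $z$ on the lateral surface, and the force density is parallel to $e$. We write $f$ for its axial component. We describe the end $-e$ and put $s=1+z$; the other end is treated in the same way.

The reciprocal theorem implies that
\begin{equation}\label{recip}
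\int_{\p\Sigma_\eps}\sigma n\cdot v\,dS=0
\end{equation}
for every Stokes flow $v$ outside $\Sigma_\eps$ which decays at infinity and exerts no net force. We apply this to $v=\nabla c=\nabla_Sc-j_\eps n$, and we use $n\cdot\sigma n=-p$. Then \eqref{speeddef} becomes
\begin{equation}\label{speedp}
W_\eps=\frac1{F_\eps}\int_{\p\Sigma_\eps}p\,j_\eps\,dS .
\end{equation}
The calculation is classical for smooth $j_\eps$ and extends to $j_\eps\in L^2$ by continuity. Formulas of this type appear in \cite{LCN}. We estimate the integral in \eqref{speedp} near the ends and along the side.

\begin{lemma}[Pressure near an end]\label{lem:pend}
There is a number $b=L^{-1/2}(1+O(1/L))$ such that, for $\xi\in\p K_-$ with $|\xi|\le\eps^{-1/2}$,
\[ |\eps\,p(-e+\eps\xi)-bP_-(\xi)|\le C\big(\eps(1+|\xi|)\big)^{3/4}. \]
\end{lemma}

\begin{proof}
By symmetry, the vector in Proposition \ref{prop:inner} has the form $be$. The difference $u_\eps(-e+\eps\,\cdot)-bUe$ is a solution satisfying \eqref{algebraic}, and we integrate the gradient of its pressure as in Section \ref{sec:pressure}.

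By \eqref{Ugrowth}, $|\nabla P_-|\le CR^{-2}(\log R)^{1/2}$ at distance $R$ from the origin, away from the arm. So $P_-$ has a limit at infinity there, which we have set to zero, and the pressure of the difference is $O(\eps)$ at distance of order $1/\eps$. Moving inward along a ray adds $O(\eps^{3/4})$, by \eqref{algebraic}. Moving from there to the surface at distance $R\ge R_*$ from the origin adds $O((\eps R)^{3/4})$, by Proposition \ref{prop:all}(i) centered on the axis and boundary regularity. On the cap we use \eqref{algebraic} at a fixed radius and the $W^{2,q}$ estimates up to the $C^{1,1}$ boundary.
\end{proof}

Together with Theorem \ref{thm:inner}, boundary regularity and \eqref{traction}, this shows that
\begin{equation}\label{crude}
|\sigma n|\le\frac{C}{\eps}\bigg(\frac{\log(2+|s|/\eps)}{L}\bigg)^{1/2}\qquad\text{on all of }\p\Sigma_\eps .
\end{equation}
In particular, the caps contribute $O(\eps)$ to $F_\eps$. Integrating \eqref{forcelaw} along the rod gives
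\begin{equation}\label{drag}
F_\eps=\frac{4\pi}L\big(1+O(1/L)\big).
\end{equation}

Along the side, the pressure is much smaller than the bound \eqref{traction}. The next lemma expresses this; in a weak sense it says that $p\approx f'/(4\pi)$.

\begin{lemma}[Pressure along the side]\label{lem:pside}
\leavevmode
\begin{itemize}
\item[(a)] Let $R_*\eps\le r\le1/4$ and $\Lambda=\log(r/\eps)$. If $q$ is smooth, supported in $\{r\le s\le4r\}$, and satisfies $|q^{(k)}|\le Cr^{-k}$ for $k\le3$, then
\begin{equation}\label{pside}
\int p\,q\,dz=-\frac1{4\pi}\int f\,q'\,dz+O\Big(\frac\eps r\,\Lambda^{3/2}L^{-1/2}\Big)=O\big(L^{-1/2}\Lambda^{-3/2}\big).
\end{equation}
\item[(b)] If $q$ is supported in a fixed compact subset of $(-1,1)$ and has total variation at most $C$, then $\int p\,q\,dz=O(1/L)$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct a Stokes flow which is almost normal to the rod. Place sources of density $q$ and axial Stokeslets of density $q'$ on the axis:
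\[ v=-\nabla c_q+\int\cS(x-z'e)e\,dq(z'),\qquad c_q=\int\G(x-z'e)\,q(z')\,dz'. \]
Since $\int dq=0$, this flow exerts no net force, and \eqref{recip} applies. Let $d$ be the distance to the axis. We have
\[ \cS e=(\G+\tfrac12d\,\p_d\G)\,e-\tfrac12d\,\p_z\G\,e_r,\qquad -d\,\p_dc_q=\frac1{2\pi}k_d*q,\qquad k_d(z)=\frac{d^2}{2(d^2+z^2)^{3/2}}. \]
The kernel $k_d$ is even and has integral $1$. The axial velocities of the sources and the Stokeslets nearly cancel, leaving
\begin{equation}\label{testflow}
v=\Big(\frac{k_d*q}{2\pi d}-\frac d2\,\p_z^2c_q\Big)e_r-\frac{k_d*q'}{4\pi}\,e .
\end{equation}

(a) On the lateral surface, for $r/2\le s\le8r$, Taylor's formula gives
\[ |k_\eps*q-q|+r|k_\eps*q'-q'|\le C\Lambda(\eps/r)^2,\qquad |\p_z^2c_q|\le C\Lambda r^{-2}. \]
On the rest of the surface, including the caps, direct estimation of the kernels gives $|v|\le C\eps r(r+|s|)^{-3}$. Therefore
\[ v=\frac q{2\pi\eps}\,n-\frac{q'}{4\pi}\,e+O\Big(\frac{\eps\Lambda r}{(r+|s|)^3}\Big)\qquad\text{on }\p\Sigma_\eps. \]
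We insert this in \eqref{recip} and estimate the remainder with \eqref{crude}. This gives the first equality in \eqref{pside}. On the support of $q$, Theorem \ref{thm:force} gives $f=2\pi(L\Lambda)^{-1/2}+O(L^{-1/2}\Lambda^{-3/2})$. Since $\int q'=0$, the second equality follows.

(b) At $d=\eps$, the following bounds hold in $L^1(dz)$:
\[ \norm{k_\eps*q-q}_{L^1}\le C\eps,\qquad \norm{k_\eps*q'}_{L^1}\le C,\qquad \norm{\p_z^2c_q}_{L^1}\le C\norm{\p_z\G}_{L^1}\le C/\eps. \]
By \eqref{testflow}, the integral of $|v-q\,n/(2\pi\eps)|$ over the lateral surface is thus $O(\eps)$. On a fixed neighborhood of the support of $q$ we have $|\sigma n|\le C/(\eps L)$, by \eqref{traction}. Elsewhere $|v|\le C\eps$ and $|\sigma n|\le C/\eps$. Now \eqref{recip} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
Let $\kappa_-(R)$ be the integral whose limit defines $\kappa_-$. For large $R$ and $R\le R'\le2R$, apply \eqref{pside} with $r=\eps R$ and $q=\chi(s/\eps R')-\chi(s/\eps R)$. Multiply by $\sqrt L$ and let $\eps\to0$. By Lemma \ref{lem:pend} we obtain $|\kappa_-(R')-\kappa_-(R)|\le C(\log R)^{-3/2}$. Summing over dyadic scales shows that the limit exists and that
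\begin{equation}\label{tail}
|\kappa_-(R)-\kappa_-|\le C(\log R)^{-1/2}.
\end{equation}

We split $j_\eps$ into three kinds of pieces. The first is $j_\eps\,\chi(s/r_0)$, with $r_0=\eps^{3/4}$. By Lemma \ref{lem:pend} and \eqref{tail} with $R=\eps^{-1/4}$,
\[ \int_{\p\Sigma_\eps}p\,j_\eps\,\chi(s/r_0)\,dS=\eps\,b\,\kappa_-(R)+O\big(\eps^{7/4}R^{7/4}\big)=\eps L^{-1/2}\kappa_-+O(\eps/L). \]
The second kind are the pieces $j(-1)\big(\chi(s/2r)-\chi(s/r)\big)$, where $r=2^kr_0$ runs up to a small fixed size. There are $O(L)$ of them, and each has $\Lambda\ge L/4$. Since $dS=2\pi\eps\,dz$ for axisymmetric integrands, \eqref{pside} shows that together they contribute $O(\eps/L)$. We remove the corresponding pieces at the other end. What remains is covered by Lemma \ref{lem:pside}(b) and contributes $O(\eps/L)$. Hence
\[ \int_{\p\Sigma_\eps}p\,j_\eps\,dS=\eps L^{-1/2}(\kappa_-+\kappa_+)+O(\eps/L). \]
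Combining this with \eqref{speedp} and \eqref{drag} proves \eqref{speed}.

Finally, let $J_-=1-\chi(|\xi_3|/R)$ and $R'=2^kR$ with $k\ge1$. We sum the first equality in \eqref{pside} over the dyadic scales, which gives an identity for $q=\chi(s/\eps R')-\chi(s/\eps R)$. This function rises from $0$ to $1$ near $s=\eps R$ and falls back near $s=\eps R'$. By Theorem \ref{thm:force},
\[ \sqrt L\int p\,q\,dz=-\tfrac12\Big((\log R)^{-1/2}-(\log R')^{-1/2}\Big)+O\big((\log R)^{-3/2}\big). \]
As $\eps\to0$ the left side tends to $\kappa_-(R')/(2\pi)$. Letting $R'\to\infty$ gives the stated value of $\kappa_-$.
\end{proof}

\appendix
\section{The John property of the fluid region}\label{app:john}
Here we verify (G3). A bounded domain is a John domain with constant $c>0$ if every point can be joined to one fixed point by a curve along which the distance to the boundary is at least $c$ times the length traveled.

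Fix a small $\vartheta>0$ such that the cones of half-angle $2\vartheta$ about the $e_j$ are disjoint and have connected complement. Take $c_0,c_1$ small and $C_0,R_*$ large. In $\A(C_0\delta,16)$, the body is then the image of $m$ straight tubes $\{se_j+y:|y|\le\varrho_j(s)\}$, with $\varrho_j(s)\le\vartheta s/10$ and $|\varrho_j'|\le\vartheta/10$. The map is a dilate of $\Phi$, and its gradient is within $\vartheta/10$ of the identity.

Let $x\in\A(a,b)\setminus\Sigma$, where $b\ge2a$. We build the curve in three stages.

Suppose first that $x$ lies in the cone of half-angle $\vartheta$ about some $e_j$. In the straight coordinates, we increase $|y|$ at unit speed. At the same time we change $s$ at unit speed, in the direction which takes $|x|$ toward $(a+b)/2$. Along this curve $|x|$ changes at the rate $\pm1+O(\vartheta)$, and $|y|-\varrho_j(s)$ grows at a rate at least $1/2$. The curve leaves the cone after length $O(\vartheta|x|)$. Its distance to the body and to the two spheres is thus at least a fixed multiple of the length traveled.

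Outside the cones, the distance to the body is at least $c|x|$. In the second stage we move radially to the sphere $|x|=(a+b)/2$. The length traveled so far stays below $C|x|$, and the curve moves away from the nearer boundary sphere at unit speed.

In the third stage we move within this sphere, outside the cones, to a fixed point. The total length is at most $Cb$, and on this stage the distance to the boundary is at least $cb$. All constants are independent of $a$, $b$ and $\delta$, which proves (G3).

\end{document}
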